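\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Kl}{\mathcal K}
\newcommand{\hH}{\widehat H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\Lcl}{L^{\mathrm{cl}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Par}{Par}
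\DeclareMathOperator{\SST}{SST}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cont}{cont}

\begin{document}
\title[Branching rules for cyclotomic $q$-webs]{Blocks and modular branching rules for cyclotomic $q$-web categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the path algebras of the cyclotomic $q$-web categories, known as cyclotomic $q$-$W$-Schur algebras, at a root of unity in arbitrary characteristic. We classify their blocks and establish their modular branching rules, solving two problems of Song and Wang, and we give a Jantzen sum formula for their cell modules. The simple modules are parametrized by a Kleshchev multipartition together with a partition, and the branching graph for thin strands is a union of highest weight crystals, one for each partition. Restriction along a strand of any thickness has a multiplicity-free socle, and it connects these crystals according to the branching rule for the classical Schur algebras.
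\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The goal}

Let $\kk$ be an algebraically closed field, and let $\xi=q^{-2}\in\kk^*$ have finite multiplicative order $e\ge2$. Fix $\kappa_1,\dots,\kappa_\ell\in\mathbb Z/e\mathbb Z$ and set $u_j=\xi^{\kappa_j}$. Shen, Song and Wang \cite{SSW25} attached to these parameters a cyclotomic $q$-web category. Its path algebras $\W_n$ are called the cyclotomic $q$-$W$-Schur algebras. The algebra $\W_n$ is an idempotent truncation of the cyclotomic $q$-Schur algebra of \cite{DJM98}, and a further truncation gives the cyclotomic Hecke algebra $H_n$.

Song and Wang \cite{SW26} studied the decomposition matrices of these algebras, and posed the following problems.
\begin{enumerate}
\item Construct a Jantzen filtration of the cell modules and find its sum formula.
\item Classify the blocks.
\item Relate the modular branching rules to crystal bases.
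\end{enumerate}
In this paper we solve Problems (2) and (3) in every characteristic, and we provide the filtration and the sum formula asked for in (1). Song and Wang also expect the Jantzen filtration to be compatible with their $v$-decomposition matrices. We do not prove this expectation.

We now describe the results.

\subsection{Blocks and Jantzen filtrations}

The algebra $\W_n$ inherits a cellular structure from the cyclotomic $q$-Schur algebra. It has a cell module $C(\la)$ for each $\ell$-multipartition $\la$ of $n$. The quotient $D(\la)$ of $C(\la)$ by the radical of its form is simple or zero. Our first theorem is deduced quickly from results of Lyle--Mathas and James--Mathas.

\begin{alphatheorem}[Theorems \ref{thm:blocks} and \ref{thm:Jantzen}]\label{A}
Let $\la,\mu$ be multipartitions of $n$.
\begin{enumerate}
\item $C(\la)$ and $C(\mu)$ lie in the same block of $\W_n$ if and only if $\la$ and $\mu$ have the same multiset of residues.
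\item $C(\la)$ has a Jantzen filtration which satisfies the sum formula \eqref{eq:sum}.
\end{enumerate}
\end{alphatheorem}

\subsection{Crystals}

Adding a strand of thickness $a$ on the right of a web defines a restriction functor $\Res_a$ from $\W_n$-modules to $\W_{n-a}$-modules. The functor $E=\Res_1$ has a two-sided adjoint $F$, and they decompose as $E=\bigoplus_iE_i$ and $F=\bigoplus_iF_i$ over $i\in\mathbb Z/e\mathbb Z$.

Let $\tilde e_i,\tilde f_i$ be the operators on multipartitions given by the signature rule in \S\ref{subsec:signature}. The connected component $\Kl$ of the empty multipartition is the set of Kleshchev multipartitions. It is the crystal $B(\Lambda)$ of the integrable $\widehat{\mathfrak{sl}}_e$-module of highest weight $\Lambda=\sum_j\Lambda_{\kappa_j}$; see \cite{JMMO91,AM00}. Let $\Par$ be the set of all partitions. For $\rho\in\Par$, we write $\la+e\rho$ for the multipartition obtained by adding $e\rho_r$ to the $r$th row of the last component of $\la$, for all $r$.

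\begin{alphatheorem}[Theorem \ref{thm:crystal}]\label{B}
In every characteristic, the following hold.
\begin{enumerate}
\item The simple modules of the algebras $\W_n$ $(n\ge0)$ are, without repetition, the $D(\la+e\rho)$ for $\la\in\Kl$ and $\rho\in\Par$.
\item The socle and the head of $E_iD(\la+e\rho)$ are both $D(\tilde e_i\la+e\rho)$, and those of $F_iD(\la+e\rho)$ are both $D(\tilde f_i\la+e\rho)$. The module is zero when the crystal operator is undefined.
\item The modular branching graph is the crystal $\bigsqcup_{\rho\in\Par}B(\Lambda-|\rho|\delta)$, where $\delta$ is the null root.
\end{enumerate}
\end{alphatheorem}

The main point is to find the simple modules killed by $E$. For this we compute the quotient of the affine $q$-web category by all strands whose thickness is not divisible by $e$. The chicken foot basis bounds this quotient from above, and a specialization of the polynomial representation bounds it from below.

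\subsection{Thick strands}

The thin strands do not change $\rho$, but the thick ones do. Let $\Lcl(\rho)$ be the simple module of highest weight $\rho$ for the classical Schur algebra over $\kk$. For $\la\in\Kl$ of size $m$, let $V(\la)$ be the simple $H_m$-module obtained by truncating $D(\la)$.

\begin{alphatheorem}[Corollary \ref{cor:multone}, Theorems \ref{thm:thick} and \ref{thm:small}]\label{C}
Let $\la,\la'\in\Kl$, $\rho,\sigma\in\Par$ and $a\ge1$. Let $U$ be the socle of $\Res_aD(\la+e\rho)$.
\begin{enumerate}
\item $U$ is multiplicity-free.
\item Suppose $|\la'|\ge|\la|$. Then $D(\la'+e\sigma)$ occurs in $U$ if and only if $\la'=\la$, $e$ divides $a$, and $\Lcl(\sigma)$ occurs in the socle of $\Res_{a/e}\Lcl(\rho)$.
\item Suppose $a<e$. Then $D(\la'+e\sigma)$ occurs in $U$ if and only if $\sigma=\rho$, $|\la'|=|\la|-a$, and $V(\la')$ embeds in $x_aV(\la)$. Here $x_a$ is the symmetrizer on the last $a$ strands.
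\end{enumerate}
\end{alphatheorem}

In characteristic zero the last condition in (2) says that $\rho/\sigma$ is a horizontal strip of size $a/e$. For $a\ge e$ we do not determine the constituents of $U$ with $|\la'|<|\la|$.

\subsection{Other works}

Modular branching rules are due to Kleshchev \cite{Kl95} for symmetric and general linear groups, and to Brundan \cite{Br98} for their quantum analogues. For cyclotomic Hecke algebras see \cite{GV01,Ar06}. Induction and restriction for cyclotomic $q$-Schur algebras were developed by Wada \cite{Wa14}. Our Proposition~\ref{prop:signature} is an instance of Losev's description \cite{Lo13} of crystals of highest weight categorifications, and we include a proof in the form that we need.

Theorem~\ref{C}(1) extends the multiplicity one property of restriction from $GL_n$ to $GL_{n-1}$ (cf.\ \cite{BKS98}). The partition $\rho$ plays the same role as the Heisenberg parameter of Shan and Vasserot \cite{SV12} for Cherednik algebras over $\mathbb C$. Proposition~\ref{prop:Frob} is a form of Lusztig's quantum Frobenius map; see \cite{Mc07} for this map on Schur algebras.

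\subsection{The organization}

In Section~\ref{sec:webs}, we recall the affine and cyclotomic categories. In Section~\ref{sec:blocks}, we prove Theorem~\ref{A}. In Section~\ref{sec:res}, we study the restriction functors and the signature rule. In Section~\ref{sec:Frob}, we compute the Frobenius quotient and prove Theorem~\ref{B}. In Section~\ref{sec:thick}, we complete the proof of Theorem~\ref{C}.

\section{The affine and cyclotomic $q$-web categories}\label{sec:webs}

In this section, we describe the web and Schur categories in terms of Hecke algebras and state the known results which we use. Compositions have positive parts. A module over a $\kk$-linear category is a covariant linear functor to vector spaces, of finite total dimension.

\subsection{Hecke algebras}

The affine Hecke algebra $\hH_n$ has generators $T_1,\dots,T_{n-1}$ and commuting generators $X_1^{\pm1},\dots,X_n^{\pm1}$. The relations are the braid relations together with
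\[
(T_i-\xi)(T_i+1)=0,\qquad T_iX_iT_i=\xi X_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).
\]
Let $*$ be the anti-involution fixing the generators. The cyclotomic Hecke algebra $H_n$ is the quotient by the relation $g(X_1)=0$, where $g(X)=\prod_j(X-u_j)$. It has a basis
\begin{equation}\label{eq:AK}
\{T_wX_1^{c_1}\cdots X_n^{c_n}\mid w\in\fS_n,\ 0\le c_j<\ell\}
\end{equation}
by \cite{AK94}, and it is a symmetric algebra by \cite{MM98}. Hence induction and restriction between $H_n$ and $H_{n+1}$ are biadjoint.

For a composition $\nu$ of $n$, set $x_\nu=\sum_{w\in\fS_\nu}T_w$ and $\Sym_\nu=\kk[X_1^{\pm1},\dots,X_n^{\pm1}]^{\fS_\nu}$.

\subsection{The affine category}

Let $\A$ be the category whose objects are compositions, with
\[
\Hom_\A(\nu,\mu)=\Hom_{\hH_n}(x_\nu\hH_n,x_\mu\hH_n)\qquad(|\nu|=|\mu|=n).
\]
Every morphism is left multiplication by an element of $\hH_n$, and concatenation makes $\A$ monoidal. The parts of an object are called strands, and parts equal to $1$ are called thin. We have the following morphisms.
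\begin{itemize}
\item The \emph{split} $(a+b)\to(a,b)$ is the inclusion.
\item The \emph{merge} $(a,b)\to(a+b)$ is given by $\sum_wT_w$, summed over the shortest representatives of $\fS_{a+b}/\fS_a\times\fS_b$.
\item The \emph{crossing} $(a,b)\to(b,a)$ is the isomorphism given by $T_w$, where $w$ is the shortest permutation exchanging the two blocks.
\item A \emph{dot} on $\nu$ is given by an element of $\Sym_\nu$.
\end{itemize}
Up to rescaling these by powers of $q$, the category $\A$ is the affine $q$-web category of \cite{SSW25}.

Let $A$ be a matrix of nonnegative integers with row sums $\mu$ and column sums $\nu$. Its nonzero entries are called \emph{legs}. A \emph{chicken foot morphism} of shape $A$ splits $\nu$ into its legs, applies a dot to the legs, reorders them by a shortest product of crossings, and then merges them into $\mu$.

\begin{proposition}\label{prop:foot}
The following hold.
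\begin{enumerate}
\item $\Hom_\A(\nu,\mu)$ is spanned by chicken foot morphisms.
\item Every crossing is a linear combination of composites of merges and splits. This also holds for $\xi=1$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Theorem B(1), Proposition C(1)]{SSW25} after base change; see also \cite{MS19}. For Part (2) see \cite{Br25}.

The space $\Hom_\A((n),\nu)=\Sym_\nu x_{(n)}$ is identified with $\Sym_\nu$, so $\A$ acts on these rings. This is the \emph{polynomial representation}. Dots act by multiplication, splits act by inclusion, and the merge acts by
\begin{equation}\label{eq:merge}
f\longmapsto\sum_{w\in\fS_{a+b}/\fS_a\times\fS_b}w\Big(f\prod_{i\le a<j\le a+b}\frac{X_i-\xi X_j}{X_i-X_j}\Big).
\end{equation}
This follows over $\mathbb Z[\xi^{\pm1}]$ by applying the usual formula for the Hecke symmetrizer to $\fS_{a+b}$ and to $\fS_a\times\fS_b$.

Let $\omega_r$ be the $r$th elementary symmetric polynomial. We evaluate \eqref{eq:merge} at $f=1$ and at $f=X_1\cdots X_r$, using \cite[III, (1.4) and (2.8)]{Mac95}. In $\End_\A((a))=\Sym_{(a)}$ we obtain
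\begin{align}
\text{merge}\circ\text{split}&=1+\xi+\dots+\xi^{a-1}&&\text{through }(a-1,1),\label{eq:digon}\\
\text{merge}\circ X_1\cdots X_r\circ\text{split}&=\omega_r&&\text{through }(r,a-r).\label{eq:omega}
\end{align}

\subsection{The cyclotomic categories}

For a multicomposition $\mu=(\mu^{(1)},\dots,\mu^{(\ell)})$ of $n$, let $\bar\mu$ be the concatenation of its components. Set
\[
\pi_\mu=\prod_{s=1}^{\ell-1}\ \prod_{j\le|\mu^{(1)}|+\dots+|\mu^{(s)}|}(X_j-u_{s+1}),\qquad m_\mu=x_{\bar\mu}\pi_\mu,\qquad M^\mu=m_\mu H_n.
\]
Let $\Sc$ be the category with objects the multicompositions and with $\Hom_\Sc(\nu,\mu)=\Hom_{H_n}(M^\nu,M^\mu)$. Its path algebras are the cyclotomic $q$-Schur algebras. We recall some facts from \cite[\S\S4--6]{DJM98}.

Let $\SST(\la,\mu)$ be the set of semistandard $\la$-tableaux of type $\mu$. It is empty unless $\la\unrhd\mu$. For $\bT\in\SST(\la,\mu)$ set $h_\bT=\sum_\ft T_{d(\ft)}^*$. The sum is over the row standard tableaux $\ft=\ft^\la d(\ft)$ which become $\bT$ when each entry is replaced by its row in $\ft^\mu$. Here $\ft^\la$ is the tableau filled in order along the rows. Every morphism in $\Sc$ is a left multiplication, and the maps
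\[
\phi_{\bS\bT}\colon m_\nu\longmapsto h_\bS m_\la h_\bT^*\qquad\big(\bS\in\SST(\la,\mu),\ \bT\in\SST(\la,\nu)\big)
\]
form a cellular basis.

The $\Sc$-modules form a highest weight category. The Weyl module $\Delta(\la)$ is the quotient of $\Hom_\Sc(\la,-)$ by the span of the morphisms factoring through multipartitions which strictly dominate $\la$. The space $\Delta(\la)(\mu)$ has a basis $\{[\bT]\mid\bT\in\SST(\la,\mu)\}$, where $[\bT]$ is the class of left multiplication by $h_\bT$. The cellular anti-involution gives a duality which fixes the simple head $L(\la)$ of $\Delta(\la)$. The dual of $\Delta(\la)$ is denoted by $\nabla(\la)$.

Let $\W$ be the full subcategory of $\Sc$ on the objects $(\emptyset,\dots,\emptyset,\nu)$, which we denote simply by $\nu$. By \cite[Theorems D and E]{SSW25} it is the cyclotomic $q$-web category, and its path algebras are
\[
\W_n=\End_{H_n}\Big(\bigoplus_{|\nu|=n}x_\nu H_n\Big).
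\]
The natural functor $\A\to\W$ is full. Indeed, $h_\bS x_{\bar\la}$ is the sum of the $T_w$ over a double coset, so $\phi_{\bS\bT}$ is the composite of two undotted morphisms of $\A$ with the dot $\pi_\la$ on $\bar\la$. Thus we may regard $\W$-modules as $\A$-modules.

Let $\Omega$ be the exact functor which restricts an $\Sc$-module to $\W$. The cell modules of $\W$ are $C(\la)=\Omega\Delta(\la)$, and $D(\la)=\Omega L(\la)$. As for any idempotent truncation, the nonzero $D(\la)$ are the simple $\W$-modules, without repetition.

\section{Blocks and Jantzen filtrations}\label{sec:blocks}

In this section, we prove Theorem~\ref{A}.

\subsection{Blocks}

The node $(r,c,s)$ in row $r$ and column $c$ of component $s$ has residue $\kappa_s+c-r$. Let $\cont(\la)=\sum_x\alpha_{\operatorname{res}(x)}$, summed over the nodes of $\la$, where the $\alpha_i$ are the simple roots. The center of $H_n$ acts naturally on all $\Sc$-modules and $\W$-modules. It acts on $\Delta(\la)$ by scalars, since $\End\Delta(\la)=\kk$. These scalars can be read off from $\Delta(\la)(1^n)$, which is the Specht module for $\la$ and is nonzero. In particular, a symmetric polynomial in the $X_j$ acts by its value at the multiset $\{\xi^{\operatorname{res}(x)}\}$.

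\begin{theorem}\label{thm:blocks}
The centers of $H_n$ and $\W_n$ are isomorphic. The modules $C(\la)$ and $C(\mu)$ lie in the same block if and only if $\cont(\la)=\cont(\mu)$.
\end{theorem}

\begin{proof}
The module $\bigoplus_\nu x_\nu H_n$ has $H_n$ as a summand. A central element of $\W_n$ is therefore determined by its restriction to $H_n$, and this restriction lies in $Z(H_n)$. Hence the natural map $Z(H_n)\to Z(\W_n)$ is bijective. By the discussion above, a block idempotent acts as $1$ on $C(\la)$ exactly when it does so on the Specht module, and otherwise it acts as $0$. Since $\xi\neq1$ and $u_j\ne0$, the main theorem of \cite{LM07} says that two Specht modules lie in the same block if and only if they have the same content.
\end{proof}

\subsection{The sum formula}

Let $\mathcal O$ be a discrete valuation ring with valuation $\operatorname{val}$ and residue field $\kk$. Choose lifts $\hat\xi,\hat u_j\in\mathcal O$ of the parameters such that $H_n$ is semisimple over the fraction field. The cell modules and their forms are defined over $\mathcal O$. Let $J^kC(\la)$ be the image in $C(\la)$ of
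\[
\{v\in C_{\mathcal O}(\la)\mid\operatorname{val}\langle v,w\rangle\ge k\text{ for all }w\in C_{\mathcal O}(\la)\}.
\]
For a rim hook $R$, let $\operatorname{leg}(R)$ be its number of rows minus one. Let $\hat c(R)=\hat u_s\hat\xi^{c-r}$, where $(r,c,s)$ is the leftmost node in the lowest row of $R$.

\begin{theorem}\label{thm:Jantzen}
The $J^kC(\la)$ form a finite filtration by submodules, with $C(\la)/J^1C(\la)=D(\la)$. In the Grothendieck group of $\W_n$ we have
\begin{equation}\label{eq:sum}
\sum_{k>0}[J^kC(\la)]=\sum_{\mu\lhd\la}\ \sum_{R,R'}(-1)^{\operatorname{leg}(R)+\operatorname{leg}(R')}\operatorname{val}\big(\hat c(R)-\hat c(R')\big)\,[C(\mu)].
\end{equation}
The inner sum is over rim hooks $R$ of $\la$ and $R'$ of $\mu$ with $\la\setminus R=\mu\setminus R'$.
\end{theorem}

\begin{proof}
The spaces $\Delta_{\mathcal O}(\la)(\nu)$ for different objects $\nu$ are orthogonal, and $C_{\mathcal O}(\la)$ is the sum of some of them. Hence $J^kC(\la)=\Omega J^k\Delta(\la)$, where $J^k\Delta(\la)$ is defined in the same way. The sum formula of James and Mathas \cite{JM00} (see also \cite[\S2]{LM07}) is \eqref{eq:sum} with $\Delta$ in place of $C$. Now apply the exact functor $\Omega$.
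\end{proof}

\section{Restriction functors}\label{sec:res}

In this section, we show that $\Res_a$ preserves Weyl filtrations. We then determine the socles of thin restrictions of simple $\Sc$-modules.

\subsection{Restriction of Weyl modules}

Let $\mu\otimes a$ be obtained by appending a part $a$ to the last component of $\mu$. Then $m_{\mu\otimes a}=m_\mu x_a$, where $x_a$ is the symmetrizer on the last $a$ strands. We obtain a functor $-\otimes a$ on $\Sc$, which sends left multiplication by $h$ to left multiplication by $h$. For a module $M$ over $\Sc$ or $\W$, define
\[
(\Res_aM)(\mu)=M(\mu\otimes a).
\]
This functor is exact, and it commutes with $\Omega$ and with the duality. We write $\mu\prec\la$ if $\mu\subseteq\la$ and each $\la^{(s)}/\mu^{(s)}$ is a horizontal strip.

\begin{proposition}\label{prop:Weyl}
$\Res_a\Delta(\la)$ has a filtration whose factors are the $\Delta(\mu)$ with $\mu\prec\la$ and $|\mu|=|\la|-a$, each occurring once.
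\end{proposition}

\begin{proof}
In $\bT\in\SST(\la,\nu\otimes a)$ the largest letter fills a horizontal strip in each component. Deleting it gives a bijection $\bT\mapsto\bT'$ onto $\bigsqcup_{\mu\prec\la}\SST(\mu,\nu)$. For $\nu=\mu$, let $\bT_\mu$ correspond to the unique element of $\SST(\mu,\mu)$. We claim that
\begin{equation}\label{eq:factor}
h_\bT=h_{\bT'}h_{\bT_\mu}\qquad\text{if $\bT'$ has shape $\mu$.}
\end{equation}
A tableau $\ft$ contributing to $h_\bT$ is the same as a pair $(\ft',\ft'')$ contributing to $h_{\bT'}$ and $h_{\bT_\mu}$. Here $\ft'$ is the restriction of $\ft$ to $\mu$, and $\ft''$ is obtained from $\ft$ by replacing $\ft'$ with $\ft^\mu$. We have $d(\ft)=d(\ft'')d(\ft')$. The lengths add, because $1,\dots,|\mu|$ appear in increasing order in the row reading word of $\ft''$. This proves \eqref{eq:factor}.

List the possible shapes as $\mu_1,\dots,\mu_r$, so that $\mu_j\rhd\mu_k$ implies $j<k$. Let $U_j$ be the submodule generated by $[\bT_{\mu_1}],\dots,[\bT_{\mu_j}]$. By \eqref{eq:factor}, $U_j$ contains every $[\bT]$ for which $\bT'$ has one of the first $j$ shapes. Thus $U_r=\Res_a\Delta(\la)$. Moreover $U_r/U_{j-1}$ vanishes at $\nu$ unless $\nu\unlhd\mu_k$ for some $k\ge j$, so it vanishes at every $\nu\rhd\mu_j$. Therefore $U_j/U_{j-1}$ is a quotient of $\Delta(\mu_j)$. Comparing dimensions by means of the bijection shows that it equals $\Delta(\mu_j)$.
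\end{proof}

By duality, $\Res_a\nabla(\la)$ is filtered by the corresponding $\nabla(\mu)$. Hence, for $|\mu|=|\la|-a$,
\begin{equation}\label{eq:multone}
\dim\Hom_\Sc(L(\mu),\Res_aL(\la))\le\dim\Hom_\Sc(\Delta(\mu),\Res_a\nabla(\la))=
\begin{cases}1&\mu\prec\la,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{corollary}\label{cor:multone}
The socle of $\Res_aD(\la)$ is multiplicity-free, and every $D(\mu)$ in it has $\mu\prec\la$.
\end{corollary}

\begin{proof}
We first show that if $D(\la)\ne0$, then $\Omega L'\neq 0$ for each simple submodule $L'$ of $\Res_aL(\la)$. Suppose that $\Omega L'=0$, and choose $0\ne v\in L'(\mu)$. As $L(\la)$ is simple, some morphism $\mu\otimes a\to\nu$ with $\nu$ in $\W$ does not kill $v$.

By the chicken foot basis of $\Sc$ \cite[Theorem D(2)]{SSW25}, such a morphism is a linear combination of composites of the inclusion $M^{\mu\otimes a}\subseteq x_{\bar\mu\otimes a}H_n$ with morphisms of $\W$. Indeed, since the target lies in $\W$, all crossings with red strands in a basis diagram may be taken to be inclusions placed at its bottom. This inclusion is $\iota\otimes a$, where $\iota\colon\mu\to\bar\mu$ is the inclusion. But $\iota(v)\in L'(\bar\mu)=0$, which is a contradiction.

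Now let $D'$ be a simple submodule of $\Omega\Res_aL(\la)$, and let $U$ be the $\Sc$-submodule which it generates. Then $\Omega U=D'$. If $L'$ is a simple submodule of $U$, then $\Omega L'=D'$ by the first step, so $L'=U$. Thus $\soc\Res_aD(\la)=\Omega\soc\Res_aL(\la)$, and \eqref{eq:multone} applies.
\end{proof}

\subsection{The functors $E_i$ and $F_i$}

Modules over $\Sc$ or $\W$ extend uniquely to the additive categories of $H_n$-modules formed by the summands of direct sums of objects.

\begin{lemma}
Induction and restriction of Hecke algebra modules preserve both of these additive categories.
\end{lemma}

\begin{proof}
Induction sends $M^\mu$ to $M^{\mu\otimes1}$. Let $H_n^0$ be the finite Hecke algebra. By \eqref{eq:AK}, the $(H_n^0,H_{n-1})$-bimodule $H_n$ is a sum of $\ell$ copies of $H_n^0\otimes_{H_{n-1}^0}H_{n-1}$. The restriction of $x_\nu H_n^0$ to $H_{n-1}^0$ is a sum of modules $x_{\nu'}H_{n-1}^0$. This proves the lemma for $\W$.

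For $\Sc$ we use \cite[\S4]{Wa14}. There a restriction functor for cyclotomic $q$-Schur algebras is shown to have an exact two-sided adjoint, and to correspond under the Schur functors to restriction for Hecke algebras. It therefore preserves projective modules. The images of the projective modules under the Schur functor are the summands of sums of the $M^\mu$.
\end{proof}

The functor $E=\Res_1$ is precomposition with induction. Let $F$ be precomposition with restriction. Then $E$ and $F$ are exact and biadjoint, both for $\Sc$ and for $\W$, and they commute with $\Omega$. The algebra $\hH_m$ acts on $E^mM=M(-\otimes1^m)$ through the last $m$ strands.

Let $E_i$ be the generalized eigenspace for the eigenvalue $\xi^i$ of the dot $X$ on $E$. Equivalently, $E_i$ is the summand of $E$ which lowers the content of a block by $\alpha_i$. Its two-sided adjoint $F_i$ is the summand of $F$ which raises it by $\alpha_i$. By Proposition~\ref{prop:Weyl}, its dual and adjunction, $E_i$ and $F_i$ act on the classes $[\Delta(\la)]$ by removing and adding an $i$-node in all possible ways. So on the Grothendieck group of $\Sc$, and on its quotient, the Grothendieck group of $\W$, we have
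\begin{equation}\label{eq:comm}
[E_i,F_j]=\delta_{ij}\langle\Lambda-\alpha,\alpha_i^\vee\rangle\ \text{ in content $\alpha$},\qquad [E,F]=\ell.
\end{equation}

Thus $(E_i,F_i)$ is an $\mathfrak{sl}_2$-categorification, for $\Sc$-modules and for $\W$-modules. We use the following results of Chuang and Rouquier \cite[Lemma 5.13, Proposition 5.20]{CR08}. For a simple module $L$ let $\varepsilon_i(L)=\max\{r\mid E_i^rL\ne0\}$. If $r=\varepsilon_i(L)>0$, then $E_iL$ has a simple socle $L'$, isomorphic to its head. Moreover $\varepsilon_i(L')=r-1$, and
\begin{equation}\label{eq:perfect}
[E_iL]-r[L']\in\ker E_i^{r-1}.
\end{equation}
The same holds for $F_i$, and $L$ is the head of $F_iL'$. The maps $L\mapsto L'$ divide the simple modules into $\mathfrak{sl}_2$-strings, whose weights have the form $-k,-k+2,\dots,k$.

\subsection{The signature rule}\label{subsec:signature}

Read the addable and removable $i$-nodes of $\la$ from the first component to the last, and from top to bottom within a component. Record them as letters $\mathsf A$ and $\mathsf R$. Cancel adjacent pairs $\mathsf{RA}$ until a word $\mathsf A^s\mathsf R^r$ remains, and put $\varepsilon_i(\la)=r$. The operator $\tilde e_i$ removes the node of the first remaining $\mathsf R$, and $\tilde f_i$ adds the node of the last remaining $\mathsf A$.

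\begin{proposition}\label{prop:signature}
We have $\varepsilon_i(L(\la))=\varepsilon_i(\la)$. If this is positive, then $\soc E_iL(\la)=L(\tilde e_i\la)$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the set of multipartitions obtained from a given one by adding and removing $i$-nodes. It is identified with the set of all words of some length $k$ in $\mathsf A$ and $\mathsf R$. The $\mathbb Q$-span $K$ of the $[\Delta(\la)]$ with $\la\in\mathcal F$ is the $\mathfrak{sl}_2$-module $(\mathbb Q^2)^{\otimes k}$. The projection onto $K$ along the other Weyl modules commutes with $E_i$. Let $l_\la$ be the projection of $[L(\la)]$.

Define $b_\la\in K$ from the word of $\la$ by replacing each cancelled pair with the invariant $\mathsf R\otimes\mathsf A-\mathsf A\otimes\mathsf R$ in the same two positions. Both $l_\la$ and $b_\la$ equal $[\Delta(\la)]$ plus less dominant terms. If $r=\varepsilon_i(\la)$, then $E_i^{r+1}b_\la=0$, and for $r>0$ we have
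\begin{equation}\label{eq:perfectb}
E_ib_\la-rb_{\tilde e_i\la}\in\ker E_i^{r-1}.
\end{equation}
Indeed, $\mathsf R^{j}\mathsf A\mathsf R^{r-1-j}-\mathsf A\mathsf R^{r-1}$ is a sum of vectors having one invariant pair and $r-2$ other letters $\mathsf R$. It follows that $E_i^rb_\la=r!\,b_{\tilde e_i^r\la}$. Hence $\ker E_i^{r+1}\subseteq K$ is spanned by the $b_\mu$ with $\varepsilon_i(\mu)\le r$.

Since $b_\la$ occurs in $l_\la$, we get $\varepsilon_i(\la)\le\varepsilon_i(L(\la))$. By \eqref{eq:multone}, $\mathcal F$ is a union of strings of simple modules. It is also a union of strings for $\tilde e_i$. In both cases the lengths of the strings are determined by the weight multiplicities of $K$. So the two sides of the inequality have the same sum over $\mathcal F$, and they are equal.

Consequently $Q_r=\ker E_i^{r+1}/\ker E_i^r$ has two bases $\{l_\la\}$ and $\{b_\la\}$, indexed by the $\la\in\mathcal F$ with $\varepsilon_i(\la)=r$. They are related by a unitriangular matrix. By \eqref{eq:perfect} and \eqref{eq:perfectb}, the map $r^{-1}E_i\colon Q_r\to Q_{r-1}$ has a partial permutation matrix in either pair of bases. Unitriangular changes of bases preserve the ranks of the corner submatrices, and these ranks determine a partial permutation matrix. So the two matrices agree, which is the assertion about socles.
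\end{proof}

\begin{lemma}\label{lem:shift}
The map $\la\mapsto\la+e\rho$ commutes with all $\tilde e_i$ and $\tilde f_i$.
\end{lemma}

\begin{proof}
Let $\tau=\la^{(\ell)}$ and take $N$ large. In the last component, record $\mathsf A$ for each row $r\le N$ with $\kappa_\ell+\tau_r+1-r\equiv i$, and $\mathsf R$ for each row $r<N$ with $\kappa_\ell+\tau_r-r\equiv i$. The letters which do not come from addable or removable nodes form adjacent pairs $\mathsf{RA}$, in rows with $\tau_r=\tau_{r+1}$. They do not affect the uncancelled letters. The new word depends only on the $\tau_r$ modulo $e$.
\end{proof}

\section{The Frobenius quotient and the branching graph}\label{sec:Frob}

In this section, we classify the simple $\W$-modules which are \emph{singular}, that is, killed by $E$. We then prove Theorem~\ref{B}.

\subsection{A quotient of $\A$}

Let $\I$ be the ideal of $\A$ generated by the objects having a part not divisible by $e$. For a composition $\gamma$ of $d$, let $R_\gamma=\kk[y_1^{\pm1},\dots,y_d^{\pm1}]^{\fS_\gamma}$. Let $\B$ be the category on compositions whose morphisms are the linear maps between the $R_\gamma$ generated by multiplications, inclusions and transfers. A transfer is the map \eqref{eq:merge} with $\xi=1$.

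\begin{proposition}\label{prop:Frob}
There is an equivalence $\A/\I\to\B$ which sends $e\gamma$ to $\gamma$. It sends splits to inclusions, merges to transfers, and dots to multiplications.
\end{proposition}

\begin{proof}
Substitute $X_{e(j-1)+i}=\xi^iz_j$ for $1\le i\le e$, and put $y_j=z_j^e$. We call the $e$ variables with a given $j$ a \emph{cycle}. On each strand, $\prod(1-tX_i)$ becomes $\prod(1-t^ey_j)$. Hence we get a surjection $\Sym_{e\gamma}\to R_\gamma$, whose kernel is generated by the $\omega_r$ with $e\nmid r$ on the various strands. By \eqref{eq:omega}, this kernel lies in $\I$. For any other object $\nu$ we map $\Sym_\nu$ to zero.

We claim that these maps define a quotient of the polynomial representation. This is clear for dots and splits. The terms of \eqref{eq:merge} are indexed by the $a$-element subsets $J$ of the variables. If $J$ meets a cycle in a proper nonempty subset, then $X_i=\xi X_j$ for some $i\in J$ and $j\notin J$, and the term vanishes. If $J$ is a union of cycles, then the product in \eqref{eq:merge} is $1$, because multiplication by $\xi$ permutes each cycle. So a merge induces the transfer if $e$ divides all thicknesses, and zero otherwise. By Proposition~\ref{prop:foot} the claim follows, and we obtain a full functor $\A/\I\to\B$.

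To prove faithfulness, let $|\beta|=|\gamma|=d$ and $Z=R_{(d)}$. A chicken foot morphism with a leg not divisible by $e$ lies in $\I$. Hence we have $Z$-linear surjections
\[
\bigoplus_AR_A\longrightarrow\Hom_{\A/\I}(e\gamma,e\beta)\longrightarrow\Hom_\B(\gamma,\beta).
\]
Here $A$ runs over the matrices with row sums $\beta$ and column sums $\gamma$, and $R_A$ is the ring attached to the composition formed by the legs of $A$. The first module is torsion-free of rank $\sum_A[\fS_d:\fS_A]=[\fS_d:\fS_\beta][\fS_d:\fS_\gamma]$.

The last module contains the maps $f\mapsto f_1\operatorname{Tr}(f_2f)$, where $f_1\in R_\beta$, $f_2\in R_\gamma$, and $\operatorname{Tr}\colon R_\gamma\to Z$ is the trace. By separability these span all linear maps over the fraction field of $Z$. So the first and last modules have the same rank, and both surjections are isomorphisms.
\end{proof}

The inclusions and transfers generate a copy $\B^0$ of the classical Schur category, whose morphisms are the $\kk\fS_d$-homomorphisms between Young permutation modules. Its simple modules are the $\Lcl(\rho)$ for $\rho\in\Par$. Here $\rho$ is the most dominant partition at which $\Lcl(\rho)$ is nonzero. The functors $\Res_a$ are defined for $\B^0$-modules as before.

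\subsection{Singular modules}

Put $N(\rho)=D(\emptyset,\dots,\emptyset,e\rho)$.

\begin{proposition}\label{prop:singular}
The singular simple $\W$-modules are the $N(\rho)$ for $\rho\in\Par$. The module $N(\rho)$ is obtained from $\Lcl(\rho)$ by letting $f\in R_\gamma$ act as the scalar $f(1,\dots,1)$. In particular,
\begin{equation}\label{eq:classical}
\Hom_\W(N(\sigma),\Res_{eb}N(\rho))=\Hom_{\B^0}(\Lcl(\sigma),\Res_b\Lcl(\rho)).
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be a singular simple $\W_n$-module. Since crossings are invertible, $N$ vanishes on every object with a thin strand. By \eqref{eq:digon} it is killed by $\I$. Thus $n=ed$ for some $d$, and $N$ is a simple module for the path algebra $\B_d$ of $\B$.

The symmetric polynomials in the $X_j$ act on $N$ by evaluation at $e$th roots of unity. Hence $Z=R_{(d)}$ acts by evaluation at $(1,\dots,1)$. Let $\B_d^+$ be the subalgebra generated by inclusions, transfers and multiplications by polynomials. We recover $\B_d$ from it by inverting $y_1\cdots y_d$, so $N$ is a simple $\B_d^+$-module.

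The algebra $\B_d^+$ is nonnegatively graded by $\deg(y_j-1)=1$, and its degree zero part is the path algebra of $\B^0$. It is a finite module over the ring of symmetric polynomials. Those of positive degree kill $N$. So $N$ is a simple module over a finite-dimensional nonnegatively graded quotient of $\B_d^+$, and all elements of positive degree kill $N$. Therefore $N$ is obtained from some $\Lcl(\rho)$ in the way stated.

Conversely, $N(\rho)\ne0$, because its highest weight is an object of $\W$. It is singular by Proposition~\ref{prop:signature} and Lemma~\ref{lem:shift}. The most dominant partition at which it is nonzero is $e\rho$, so it corresponds to $\Lcl(\rho)$. Finally, \eqref{eq:classical} holds because the dots act by the same scalars on both modules.
\end{proof}

\subsection{The branching graph}

\begin{theorem}\label{thm:crystal}
The map $(\la,\rho)\mapsto\la+e\rho$ is a bijection from $\Kl\times\Par$ onto $\{\mu\mid D(\mu)\ne0\}$. For $\la\in\Kl$ we have
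\[
\soc E_iD(\la+e\rho)\cong D(\tilde e_i\la+e\rho),\qquad
\soc F_iD(\la+e\rho)\cong D(\tilde f_i\la+e\rho),
\]
where the right side is zero if the crystal operator is undefined. The same holds for the heads.
\end{theorem}

\begin{proof}
If $\Omega L(\mu)=0$, then $\Omega$ also kills $E_iL(\mu)$ and $F_iL(\mu)$. By Proposition~\ref{prop:signature}, the set $\{\mu\mid D(\mu)\ne0\}$ is therefore a union of connected components of the crystal of multipartitions.

Every component contains a vertex $\mu$ on which no $\tilde e_i$ is defined, and then $ED(\mu)=0$. By Proposition~\ref{prop:singular}, the components in our set are exactly those containing a vertex $(\emptyset,\dots,\emptyset,e\rho)$. By Lemma~\ref{lem:shift}, the component of this vertex is $\Kl+e\rho$. It is a copy of $B(\Lambda)$ with weights shifted by $-|\rho|\delta$. It has a unique vertex of smallest size, so different $\rho$ give different components. This proves the first assertion.

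Applying $\Omega$ to Proposition~\ref{prop:signature}, we see that $E_iD(\mu)$ is zero if $\tilde e_i\mu$ is undefined, and contains $D(\tilde e_i\mu)$ otherwise. Its socle is simple and isomorphic to its head by \cite{CR08}. The argument for $F_i$ is the same.
\end{proof}

\begin{corollary}
Let $p(d)$ be the number of partitions of $d$. In every characteristic, the block of content $\alpha$ has $\sum_{d\ge0}p(d)\,|B(\Lambda)_{\Lambda-\alpha+d\delta}|$ simple modules.
\end{corollary}

\section{Branching along thick strands}\label{sec:thick}

In this section, we prove Parts (2) and (3) of Theorem~\ref{C}. All modules are $\W$-modules. We realize $D(\la+e\rho)$ inside $F^{|\la|}N(\rho)$, and then move the thick strand across the thin ones.

\subsection{Modules killed by $E^{m+1}$}

A module killed by $E^{m+1}$ vanishes on every object with more than $m$ thin strands. We regard $E^mM$ as a module over $\W\otimes\hH_m$.

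\begin{lemma}\label{lem:block}
Suppose that $E^{m+1}M=0$. A chicken foot morphism $\nu\otimes1^m\to\mu\otimes1^m$ acts as zero on $M$ unless it lies in $\Hom_\A(\nu,\mu)\otimes\hH_m$. Consequently:
\begin{enumerate}
\item every submodule of $E^mM$ is of the form $E^mM'$, where $M'$ is the submodule of $M$ which it generates;
\item if $M$ is simple and $E^mM\ne0$, then $E^mM$ is simple, and it determines $M$ among the simple modules killed by $E^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last $m$ strands of the source give $m$ thin legs. If one of the last $m$ strands of the target comes from $\nu$, there is a further thin leg, and the morphism acts as zero. Otherwise it is a sum of tensor products as stated. Now (1) and (2) are the usual properties of the truncation to the objects $\nu\otimes1^m$.
\end{proof}

\begin{lemma}\label{lem:cross}
Suppose that $E^{m+1}M=0$. The crossings $\nu\otimes1^m\otimes a\to\nu\otimes a\otimes1^m$ induce an isomorphism of $\W\otimes\hH_m$-modules
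\[
E^m\Res_aM\cong\Res_aE^mM.
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. The map is invertible and commutes with $\W$. It commutes with the $T_j$ by the braid relations. It remains to check the dot on the last thin strand, which is in position $p=|\nu|+m$.

This strand is moved by $c=T_{p+a-1}\cdots T_p$, and the remaining crossings commute with $X_{p+a}$. The defining relations give $X_{p+a}c=cX_pJ$, where
\[
J=\xi^{-a}T_p\cdots T_{p+a-1}T_{p+a-1}\cdots T_p=1+(\xi-1)\sum_{j=1}^a\xi^{-j}T_{(p,\,p+j)}.
\]
Since $T_kx_a=\xi x_a$ for $p<k<p+a$, we get
\[
(J-1)x_a=(1-\xi^{-1})\Big(\sum_{j=1}^aT_{p+j-1}\cdots T_{p+1}\Big)T_p\,x_a.
\]
Up to a scalar, this splits a thin strand off the strand $a$, applies a thin crossing, and merges again. So it factors through an object with more than $m$ thin strands, and $J$ acts as the identity.
\end{proof}

\subsection{A realization of the simple modules}

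Let $\eta\colon N\to E^mF^mN$ be the unit of adjunction. Since $F^m$ is both left and right adjoint to $E^m$, the module $F^mN$ has no nonzero quotient or submodule killed by $E^m$. It is generated by $\eta(N)$.

\begin{lemma}\label{lem:free}
For $N=N(\rho)$ we have $E^{m+1}F^mN=0$, and the map
\[
N\otimes H_m\longrightarrow E^mF^mN,\qquad v\otimes h\longmapsto h\,\eta(v)
\]
is a well-defined isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:comm} and $EN=0$, we have $E^{m+1}F^mN=0$ and $[E^mF^mN]=\ell^mm!\,[N]$. By Lemma~\ref{lem:block}, the same formula defines a surjection from $N\otimes\hH_m$. As $\dim H_m=\ell^mm!$, it suffices to show that it factors through $N\otimes H_m$.

Adjunction gives an anti-homomorphism $\hH_m\to\End(F^mN)$ with kernel $\{h\mid h\eta=0\}$. So this set is a two-sided ideal. The content of $N$ is a multiple of $\delta$, and hence $E_iFN$ has length $\langle\Lambda,\alpha_i^\vee\rangle$ by \eqref{eq:comm}. Thus $g(X)$ is zero on $EFN$, and so also on $FN$. Applying $F^{m-1}$ shows that the ideal contains $g(X_1)$.
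\end{proof}

For $h\in H_m$, let $r_h\in\End(F^mN(\rho))$ be adjoint to $h\eta$. Under Lemma~\ref{lem:free}, $E^mr_h$ is right multiplication by $h$. For $\la\in\Kl$ of size $m$, put $V(\la)=D(\la)(1^m)$.

\begin{proposition}\label{prop:realize}
Let $\la\in\Kl$ have size $m$. Then $V(\la)$ is a simple $H_m$-module which determines $\la$. For every $\rho$ we have
\[
E^{m+1}D(\la+e\rho)=0,\qquad E^mD(\la+e\rho)\cong N(\rho)\otimes V(\la).
\]
If $h\in H_m$ satisfies $H_mh\cong V(\la)$, then $D(\la+e\rho)$ is isomorphic to the image of $r_h$ on $F^mN(\rho)$.
\end{proposition}

Such an $h$ exists because $H_m$ is symmetric.

\begin{proof}
By Theorem~\ref{thm:crystal}, $D=D(\la+e\rho)$ is a quotient of $F^mN(\rho)$. So $E^{m+1}D=0$, and $E^mD$ is a nonzero quotient of $N(\rho)\otimes H_m$. By Lemma~\ref{lem:block} it is $N(\rho)\otimes V$ for a simple $H_m$-module $V$, and it determines $D$.

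We show by induction on $m$ that $V$ does not depend on $\rho$. Choose $i$ such that $\tilde e_i\la$ is defined. The inclusion $D(\tilde e_i\la+e\rho)\subseteq E_iD$ shows that $V(\tilde e_i\la)$ embeds in the $i$-restriction of $V$. Hence $V$ is the head of the $i$-induction of $V(\tilde e_i\la)$, which is simple by \cite{GV01,CR08}. Taking $\rho=\emptyset$ gives $V=V(\la)$.

Let $U$ be the image of $r_h$. It is both a quotient and a submodule of $F^mN(\rho)$, so it has no nonzero quotient or submodule killed by $E^m$. Since $E^mU=N(\rho)\otimes H_mh$ is simple, $U$ is simple. By Lemma~\ref{lem:block}(2), $U\cong D$.
\end{proof}

\subsection{The branching rules}

\begin{theorem}\label{thm:thick}
Let $\la,\la'\in\Kl$ with $|\la'|\ge|\la|$. Then $D(\la'+e\sigma)$ embeds in $\Res_aD(\la+e\rho)$ if and only if $\la'=\la$, $e$ divides $a$, and $\Lcl(\sigma)$ embeds in $\Res_{a/e}\Lcl(\rho)$.
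\end{theorem}

\begin{proof}
Let $m=|\la|$ and $D=D(\la+e\rho)$, and suppose that there is an embedding. As $E^{m+1}\Res_aD=0$, we must have $|\la'|=m$, and then $e$ divides $a$. Apply $E^m$, and use Lemma~\ref{lem:cross} and Proposition~\ref{prop:realize}. We get an embedding
\[
N(\sigma)\otimes V(\la')\hookrightarrow\Res_aN(\rho)\otimes V(\la).
\]
So $\la'=\la$, and $N(\sigma)$ embeds in $\Res_aN(\rho)$. By \eqref{eq:classical} the conditions are necessary.

Conversely, let $\iota\colon N(\sigma)\hookrightarrow\Res_aN(\rho)$. By Lemmas \ref{lem:cross} and \ref{lem:free}, we have an isomorphism of $\W\otimes\hH_m$-modules
\[
E^m\Res_aF^mN(\rho)\cong\Res_aN(\rho)\otimes H_m.
\]
Let $\psi\colon F^mN(\sigma)\to\Res_aF^mN(\rho)$ be adjoint to $v\mapsto\iota(v)\otimes1$. Then $E^m\psi=\iota\otimes\mathrm{id}$ is injective. Thus $\ker\psi$ is killed by $E^m$, and so it is zero.

For $h\in H_m$, the maps $\psi\circ r_h$ and $\Res_a(r_h)\circ\psi$ agree after applying $E^m$. They are therefore equal. Take $h$ as in Proposition~\ref{prop:realize}; it does not depend on $\rho$ or $\sigma$. Since $\Res_a$ is exact, $\psi$ restricts to an embedding of $D(\la+e\sigma)$ in $\Res_aD(\la+e\rho)$.
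\end{proof}

\begin{corollary}
Let $\la\in\Kl$.
\begin{enumerate}
\item In characteristic zero, $D(\la+e\sigma)$ embeds in $\Res_{eb}D(\la+e\rho)$ if and only if $\rho/\sigma$ is a horizontal strip of size $b$.
\item In characteristic $p>0$, $D(\la+e\sigma)$ embeds in $\Res_eD(\la+e\rho)$ if and only if $\sigma=\tilde e_j\rho$ for some $j$, where the signature rule is applied to $\rho$ with residues modulo $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:thick} with the Pieri rule for (1), and with Kleshchev's branching rule \cite{Kl95} for (2).
\end{proof}

\begin{theorem}\label{thm:small}
Let $1\le a<e$, and let $\la\in\Kl$ have size $m$. Then
\[
\soc\Res_aD(\la+e\rho)\cong\bigoplus_{\la'}D(\la'+e\rho),
\]
summed over the $\la'\in\Kl$ of size $m-a$ such that $V(\la')$ embeds in $x_aV(\la)$.
\end{theorem}

\begin{proof}
Let $D=D(\la+e\rho)$ and $U=\Res_aD$. Since $a<e$, the element $x_a$ is a nonzero multiple of an idempotent, and $U\cong x_aE^aD$. So $U=0$ if $a>m$. Otherwise $E^{m-a+1}U=0$ and
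\[
E^{m-a}U\cong N(\rho)\otimes x_aV(\la).
\]
If $D'$ is a simple submodule of $U$, then $D$ is a quotient of $F^aD'$. If $E^{m-a}D'$ were zero, then \eqref{eq:comm} would give $E^mF^aD'=0$, contradicting $E^mD\ne0$. Hence $U$ has no nonzero submodule killed by $E^{m-a}$.

By Lemma~\ref{lem:block}, $E^{m-a}$ therefore induces a bijection from the simple submodules of $U$ to those of $E^{m-a}U$. We conclude by Proposition~\ref{prop:realize} and Corollary~\ref{cor:multone}.
\end{proof}

\end{document}
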